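# The minimax rate for estimating the Hurst function of multifractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multifractional Brownian motion is observed at $n$ equidistant times. Its Hurst function is $\eta$-Hölder and bounded above by $h_+<1$. We prove that, for all $\eta>0$ and all $h_+$, the minimax rate of estimation is $n^{-\rho+o(1)}$, where
$$\rho=\min\Big\{\frac{\eta}{2\eta+1},\ 2(\eta-h_+)_+\Big\}.$$
Thus no estimator can improve the exponent of the nonstandard rate found by Bardet and Surgailis, and no polynomial rate exists when $\eta\le h_+$. This answers a question of Mies and Wilkens. The lower bound uses a multiscale hierarchical prior which, although independent of the Gaussian noise, imitates a perturbation that depends on it.

## 1. Introduction

Let $\mathcal W$ be a Hermitian complex Gaussian white noise, and let $K:(0,1)\to\mathbb C\setminus\{0\}$ be smooth. For $\omega>0$ put $a(v,\omega)=K(v)\omega^{-v-1/2}$ and $a(v,-\omega)=\overline{a(v,\omega)}$. Define
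$$B(t,v)=\int_{\mathbb R}(e^{\mathrm it\omega}-1)\,a(v,\omega)\,\mathcal W(d\omega),\qquad X(t)=\sigma(t)\,B(t,H(t)).$$
The process $X$ is multifractional Brownian motion (mBm) with deterministic Hurst function $H$ and scale $\sigma$. Suitable choices of $K$ give the versions of [PL], [BJR] and [ST]. We observe $X$ on the grid $t_k=k/n$, $1\le k\le n$, and wish to estimate $H$.

For $\eta=k+\alpha$ with $k$ an integer and $0<\alpha\le1$, let $\|g\|_\eta$ be the sum of the sup norms of $g,\dots,g^{(k)}$ and the $\alpha$-Hölder seminorm of $g^{(k)}$.

### Previous results

Local quadratic variation estimators were introduced in [BCI] and [C]. Bardet and Surgailis [BS, Proposition 3] corrected and sharpened their analysis. For each fixed $H$ with $\sup H<\eta\le2$, they obtained the pointwise rate $n^{-\rho'}$ for every
$$\rho'<\min\{\eta/(2\eta+1),\ 2(\eta-\sup H)\}.$$
They believed their conditions to be optimal, or nearly so, for their estimators. They gave no lower bound for general estimators.

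Shen and Hsing [SH] developed a minimax theory for smooth Hurst functions, within the range $\eta>1$. For constant $\sigma$ they obtained the regression-type rate $(n\log^2n)^{-\eta/(2\eta+1)}$.

Mies and Wilkens [MW] obtained the rate $n^{-\eta/(2\eta+1)}$ for all $\eta>0$ for a different process, the Itô-mBm. In [MW, Section 4] they ask whether the difficulties of the classical mBm with rough $H$ "are intrinsic to the problem, or could be overcome by improved estimation procedures".

### Results

Fix $\eta>0$, $0<h_-<h_+<1$ and $C_0\ge1$. Let
$$\mathcal H=\{H:[0,1]\to[h_-,h_+]:\ \|H\|_\eta\le C_0\},$$
and let $\rho$ be as in the abstract.

**Theorem 1.** *Let $\varepsilon>0$.*

*(a) Let $\sigma\equiv1$ and $t_*\in(0,1)$. Then, with the supremum taken over all estimators,*
$$\sup_{\hat\theta}\ \inf_{H\in\mathcal H}\ P_H\big(|\hat\theta-H(t_*)|\le n^{-\rho-\varepsilon}\big)\longrightarrow0 .$$

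*(b) There is an estimator $\hat H$, depending only on an upper bound for $\eta$, such that*
$$P_{H,\sigma}\big(\|\hat H-H\|_\infty\le n^{-\rho+\varepsilon}\big)\longrightarrow1$$
*uniformly over $H\in\mathcal H$ and over all $\sigma\ge1/C_0$ with $\|\sigma\|_\eta\le C_0$.*

Put $\eta^*=\big(4h_+-1+\sqrt{16h_+^2+24h_++1}\big)/8$. There are three regimes.

| Smoothness | Minimax exponent |
|---|---|
| $\eta\le h_+$ | $0$ |
| $h_+<\eta<\eta^*$ | $2(\eta-h_+)$ |
| $\eta\ge\eta^*$ | $\eta/(2\eta+1)$ |

The exponent is the same for pointwise and uniform loss, and for known and unknown scale. The usual exponent is unattainable even for Lipschitz Hurst functions when $h_+>5/6$. Together with [MW], the theorem shows that estimation is polynomially harder for mBm than for Itô-mBm when $\eta<\eta^*$.

Part (b) and the lower bound with exponent $\eta/(2\eta+1)$ use standard methods. We prove them in Sections 3 and 4 in the generality needed. The main contribution is the following lower bound.

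**Theorem 2.** *Let $\sigma\equiv1$, $0<h<1$, $h<\eta<2h$, $t_*\in(0,1)$ and $\varepsilon>0$. There are priors on $H$, supported on sets $\{\|H-h\|_\eta\le\epsilon_n\}$ with $\epsilon_n\to0$, under which every sequence of estimators satisfies*
$$P\big(|\hat\theta-H(t_*)|\le n^{-2(\eta-h)-\varepsilon}\big)\longrightarrow0 .$$

We determine exponents, not logarithmic factors. For $\eta\le h_+$ we exclude every polynomial rate, but we do not decide whether slower consistent estimation is possible.

### Idea of the proof

A similar elbow occurs in variance estimation with a rough mean, where it is proved by moment matching [WBCL]. There the nuisance function is additive and the errors are independent. Here the oscillations of $H$ are multiplied by $\partial_vB$, a rough random function correlated with the data. An estimator might exploit this correlation to remove its bias, and we must rule that out.

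Adding a small smooth function $\varphi$ to $B$ is undetectable. To first order, it has the same effect on $X$ as replacing $H$ by $H+\varphi/\partial_vB$. This changes $H(t_*)$, but it is not a legitimate alternative, because it depends on $B$.

We remove this dependence one scale at a time, in the manner of a renormalization argument. At scale $r$, Gaussian integration by parts trades a factor of $B$ for $r^{2h}$ times a derivative in $B$. That derivative can be traded for a derivative in $H$, which costs $r^{-\eta}$ under a prior on a Hölder ball.

The first trade leaves an operator of size $r^{2h-2\eta}\le n^{2(\eta-h)}$, which explains the rate. Each further trade gains the small factor $r^{2h-\eta}$. The resulting differential operators are absorbed into hyperparameters of the prior, and these are randomized at the next scale.

### Conventions

Throughout, $n$ is large and $\ell$ denotes a power of $\log n$ that may change from line to line. "Bounded" means bounded independently of $n$. "Negligible" means $O(n^{-A})$ for every $A$. We use the standard consequence of Pinsker's inequality
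$$d_{TV}\big(N(0,\Sigma),N(0,\Sigma')\big)\le C\,\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_{HS}.\tag{1}$$

## 2. Proof of Theorem 2

### 2.1 Scales, splines and local vector fields

Put $\gamma=\eta-h$. Fix a small $\tau\in(0,\varepsilon/15)$ and set
$$m=\lceil n^\tau\rceil,\qquad r_j=m^j/n .$$
Let $L$ be the largest integer with $r_L^\eta\le m^{-10}n^{-2\gamma}$. Since $\eta<2h$, we can take $\tau$ so small that $L\ge1$ and $m^6r_L^{2h-\eta}\le1$. As $L\le1/\tau$, we may pass to subsequences on which $L$ is constant. With $\Lambda_j=m^{9+j/L}n^{2\gamma}$ we have
$$m\le\Lambda_j\le r_j^{-\eta}\le n^2\quad(0\le j\le L),\qquad r_L^{-\eta}\le m^{12}n^{2\gamma}.\tag{2}$$
We use the nested windows
$$J_j=\{t:|t-t_*|\le(L+1-j)\sqrt{r_L}\},\qquad J=J_{-1}.$$

**Fields.** Let $M=\lceil6/\gamma\rceil$. A *field* is a function $\Phi(t,u)=\sum_{l=0}^M\Phi_l(t)u^l$, with norm $\|\Phi\|=\max_l\|\Phi_l\|_\infty$. The following terms apply to fields coefficientwise.

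**Splines.** The *knots* of level $j$ are the points of $r_j\mathbb Z$. A *$j$-spline* of degree $\le D$ is a $C^1$ function that is a polynomial of degree $\le D$ on each cell between consecutive knots. A $(j+1)$-spline is also a $j$-spline. All spline degrees below are at most $\ell$.

A *piece* is a spline supported on the two cells adjacent to one knot. We say that it *lies in* a set if these two cells do. Let $\chi_{j,i}$ be the cubic pieces that form a partition of unity, with $\chi_{j,i}(ir_j)=1$. Every $j$-spline $g$ is the sum of the pieces $\chi_{j,i}g$.

For each knot and degree bound, fix an Auerbach basis of the corresponding space of pieces with the sup norm. Thus the basis vectors and the coordinate functionals have norm one. The *coordinates* of a spline $g$ are those of its pieces $\chi_{j,i}g$, so there are at most $\ell$ per knot.

**Arrays.** A *$j$-array* is a family $q=(q_\nu)$ of real variables attached to the level-$j$ knots in $J$, at most $\ell$ per knot. Its *cube* is $\{\max_\nu|q_\nu|\le2\log n\}$.

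Our vector fields in $q$ also depend on some splines and on one scalar $\kappa$. Such a vector field is *$j$-local of size $S$* at a knot if:

- it moves only variables within distance $\ell r_j$ of the knot;
- its components are polynomials of bounded degree, with coefficients at most $\ell S$, in $\kappa$ and in the variables and spline coordinates within that distance.

It therefore has at most $\ell$ monomials.

**Admissibility.** Let $\ell_0$ be a power of $\log n$. A triple $(\Phi,x,\kappa)$, consisting of a field, a function and a number, is *$(j,\ell_0)$-admissible* if:

- $|\kappa|\le\ell_0$ and $\|x\|_\infty\le\ell_0r_L^{h/2}$;
- on $J$, both $\Phi$ and $x$ are $j$-splines of degree $\le\ell_0$;
- on $J$, $\max_l|\Phi_l|\le\ell_0$ and $|\kappa\Phi_1-1|\le\ell_0r_L^{h/2}$.

In that case
$$|1-\kappa\,\partial_u\Phi(t,x(t))|\le\ell r_L^{h/2}\qquad(t\in J).\tag{3}$$
For a field $\varphi$ supported in $J$, define
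$$R(\Phi,x,\varphi)(t)=\frac{\varphi(t,x(t))}{\partial_u\Phi(t,x(t))}$$
on $J$, and set it to zero elsewhere. To first order, perturbing $\Phi$ by $\varphi$ and perturbing $x$ by $R$ have the same effect on $\Phi(t,x(t))$.

### 2.2 Decomposition of the Gaussian field

**Lemma 3.** *There are independent centred Gaussian fields $\beta_0,\dots,\beta_{L-1},\Phi^\circ$, an independent $\zeta\sim N(0,1)$, and a deterministic field $\varphi_*$ with the following properties.*

1. *Uniformly over grid points $t$ and $|u|\le n^{-2\gamma}$,*
$$\Big\|B(t,h+u)-\Big(\Phi^\circ+\zeta r_L^h\varphi_*+\sum_{j<L}\beta_j\Big)(t,u)\Big\|_{L^2}=O(n^{-12}).$$
2. *Each $\beta_j$ is a sum $\sum_\lambda Z_\lambda\varphi_\lambda$ of at most $n\ell$ terms, with independent standard normal $Z_\lambda$. Each $\varphi_\lambda$ is a deterministic $j$-spline field of norm at most $\ell r_{j+1}^h$, supported in an interval of length $\ell r_{j+1}$. Each level-$j$ cell meets at most $\ell$ of the supports.*
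3. *The field $\varphi_*$ is an $L$-spline supported within $\ell r_L$ of $t_*$, with $\|\varphi_*\|\le\ell$ and $|\varphi_*(t_*,0)|\ge c>0$.*
4. *With probability tending to one, $(\Phi^\circ,0,1/\Phi^\circ_1(t_*))$ is $(L,\ell)$-admissible.*

*Proof.* We use the wavelet expansion of [BJR, AT]. By [DH] there is a real orthonormal Lemarié–Meyer wavelet $\psi$ whose Fourier transform is of Gevrey class 2 and is supported in $2\pi/3\le|\omega|\le8\pi/3$. Expanding $\mathcal W$ in the Fourier transforms of $2^{k/2}\psi(2^k(\cdot-t_*)-i)$ gives
$$B(t,v)=\sum_{k,i\in\mathbb Z}Z_{ki}\,[\Psi_{ki}(t,v)-\Psi_{ki}(0,v)],\qquad \Psi_{ki}(t,v)=2^{-kv}\Psi(2^k(t-t_*)-i,v),$$
where $\Psi(s,v)=(2\pi)^{-1/2}\int e^{\mathrm is\omega}a(v,\omega)\hat\psi(\omega)\,d\omega$. For $l\le M$ and all $p\ge0$,
$$|\partial_v^l\Psi(s,h)|\le Ce^{-c\sqrt{|s|}},\qquad|\partial_s^p\partial_v^l\Psi(s,h)|\le\frac{C\,10^p}{1+|s|}.\tag{4}$$
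The first bound follows from Gevrey regularity, and the second from one integration by parts.

The map $v\mapsto B(t,v)$ is smooth in $L^2$, uniformly in $t\in[0,1]$. We may therefore replace every $\Psi_{ki}(t,h+u)$ by its Taylor polynomial of degree $M$ in $u$, at a total cost $O(|u|^{M+1})=O(n^{-12})$.

Let $\mathcal T_jg=\sum_i\chi_{j,i}g_i$, where $g_i$ is the Taylor polynomial of $g$ at $ir_j$. We use degree $\lceil\log^2n\rceil$ for $j\ge1$ and degree zero for $j=0$. Then $\mathcal T_0$ is exact on the grid. For $j\ge1$ and $2^{-k}\ge r_j$, the difference $\mathcal T_j\Psi_{ki}-\Psi_{ki}$ is negligible by (4).

Consider the terms with $2^{-k}<r_L$ whose centre $t_*+i2^{-k}$ lies in $J_{-2}$. Discard their values at $t=0$, and discard the terms with $k>\log^2n$. Assign each remaining term to $\beta_j$ for the least $j\ge0$ with $2^{-k}<r_{j+1}$. Replace it by $\mathcal T_j\Psi_{ki}$, keeping only the knots within $2^{-k}\log^4n$ of its centre. By (4), the errors have negligible sum of squares at every grid point. Each knot is kept by at most $\ell$ terms. This proves property 2.

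The numbers $\Psi(i,h)$, $i\in\mathbb Z$, are proportional to the Fourier coefficients of the $2\pi$-periodization of $a(h,\cdot)\hat\psi$. At $4\pi/3$ this periodization equals $a(h,4\pi/3)\hat\psi(4\pi/3)\ne0$. Hence $\Psi(-i_*,h)\ne0$ for some fixed $i_*$. Take $k_*$ with $r_L\le2^{-k_*}<2r_L$, and treat the term $(k_*,i_*)$ as above, using $\mathcal T_L$. This defines $\zeta r_L^h\varphi_*$ and proves property 3.

Off $J$, let $\Phi^\circ$ be the sum of all remaining terms. On $J$, the remaining terms with $2^{-k}<r_L$ contribute only their values at $t=0$, up to a negligible error. Drop that error, call the resulting sum $\Gamma$, and put $\Phi^\circ=\mathcal T_L\Gamma$ on $J$. By (4), for $t$ within $r_L$ of $J$ and $p\ge1$,
$$\|\Gamma_l(t)\|_{L^2}\le C,\qquad\|\Gamma_l(t)-\Gamma_l(t_*)\|_{L^2}\le\ell r_L^{h/2},\qquad\|\partial_t^p\Gamma_l(t)\|_{L^2}\le\ell r_L^h(10/r_L)^p .$$
The last bound shows that $\mathcal T_L\Gamma-\Gamma$ is negligible, which completes property 1. Finally,
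$$\operatorname{Var}\Gamma_1(t_*)\to\operatorname{Var}\partial_vB(t_*,h)>0,$$
so $|\Phi_1^\circ(t_*)|\ge1/\log n$ with probability tending to one. Gaussian tail bounds for the Taylor coefficients at the knots now give property 4. ∎

### 2.3 Turning differential operators into changes of hyperparameters

Write a polynomial differential operator as $\mathcal B=\sum c_{\alpha\alpha'}q^\alpha\partial^{\alpha'}$. We borrow the *interaction norm* of statistical mechanics:
$$\|\mathcal B\|_{\rm int}=\max_\nu\sum_{\alpha_\nu+\alpha'_\nu>0}|c_{\alpha\alpha'}|.$$
This also applies to polynomials, and it ignores constant terms. Call $\mathcal B$ *conservative* if $\int\mathcal Bg\,dq=0$ for every $g\in C_c^\infty$.

Call a smooth probability density $\mu$ *regular* if it is supported in the cube and $\|\partial^\alpha\mu\|_{L^1}\le\ell$ for derivatives of each fixed order.

**Lemma 4.** *Let $q$ be a $j$-array, $j<L$. Let $(\mathcal B_i)$ be conservative operators of bounded degree and order, with $\|\mathcal B_i\|_{\rm int}\le\ell$. Suppose they are attached to level-$(j+1)$ knots in $J$, at most $\ell$ per knot, and each involves only variables within $\ell r_{j+1}$ of its knot.*

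*For every $A$ there are a $(j+1)$-array $p'$, regular densities $\mu_{p'}(q)$ depending smoothly on $p'$, and $(j+1)$-local vector fields $u_i(p')$ of size $m^{1/L}$, such that*
$$\|\mathcal B_i\mu_{p'}-u_i\cdot\nabla_{p'}\mu_{p'}\|_{L^1}\le n^{-A}.$$
*All bounds are uniform over $p'$ in its cube.*

The loss $m^{1/L}$ is much smaller than the number of variables on which $\mathcal B_i$ acts. This allows the lemma to be used $L$ times.

*Proof.* Let $g(q)=e^{-|q|^2/2}$. By the product rule,
$$\mathcal B_i(ge^V)=ge^V\sum_{k\ge0}\mathcal M_{ik}(V,\dots,V),$$
where $\mathcal M_{ik}$ is $k$-linear and the sum has bounded length. Each contribution to $\mathcal M_{ik}(P_1,\dots,P_k)$ comes from one term of $\mathcal B_i$, and every $P_s$ is differentiated in at least one variable of that term. For polynomials of bounded degree it follows that
$$\|\mathcal M_{ik}(P_1,\dots,P_k)\|_{\rm int}\le C\,\|\mathcal B_i\|_{\rm int}\prod_s\|P_s\|_{\rm int}.\tag{5}$$
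To see this, fix a variable $q_\nu$ of the output. If it occurs in the term of $\mathcal B_i$, sum over such terms and over the monomials of each $P_s$ that share a variable with the term. If it occurs in a monomial of some $P_s$, sum over such monomials, then over the terms of $\mathcal B_i$ sharing a variable with the monomial, and then over the other factors as before. Each sum is at most a constant times the relevant interaction norm.

Define labelled trees $T$ and polynomials $P_T$ recursively. A tree is $T=(i;T_1,\dots,T_k)$, where $k$ ranges from zero to the order of $\mathcal B_i$ and each $P_{T_s}$ shares a variable with $\mathcal B_i$. Set
$$P_T=\mathcal M_{ik}(P_{T_1},\dots,P_{T_k}),\qquad|T|=1+\sum_s|T_s|,$$
and attach $T$ to the knot of $\mathcal B_i$. Consider trees of bounded size. By induction and (5), $\|P_T\|_{\rm int}\le\ell$, the variables of $P_T$ lie within $\ell r_{j+1}$ of its knot, and there are at most $\ell$ trees per knot.

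Let $w=m^{-1/L}$ and let $N$ be a large fixed integer. Index $p'$ by the trees with $|T|\le N$. Choose a smooth $0\le\vartheta\le1$ that equals one on $[-1,1]$ and is supported in $(-2,2)$. Put
$$V=\sum_{|T|\le N}w^{|T|}p'_TP_T,\qquad\mu_{p'}(q)\propto g(q)\,e^{V(q)}\prod_\nu\vartheta(q_\nu/\log n).$$

Each variable occurs in at most $\ell$ of the $P_T$. So on the cubes, every $q$-derivative of $V$ of positive order is at most $\ell w$. In particular, $V$ changes by $o(1)$ when a bounded number of variables range over $[-2\log n,2\log n]$.

Consider a term of $\partial^\alpha\mu_{p'}$ in which some cutoffs are differentiated. Integrate first over the corresponding variables and compare with the same partial integral of $\mu_{p'}$. The term has $L^1$ norm at most $\ell e^{-(\log n)^2/2}$, which is negligible. All other terms are bounded by $\ell\mu_{p'}$. Thus $\mu_{p'}$ is regular.

Define
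$$u_i\cdot\nabla_{p'}=w^{-1}\sum_{T=(i;T_1,\dots,T_k),\ |T|\le N}p'_{T_1}\cdots p'_{T_k}\,\frac{\partial}{\partial p'_T}.$$
This vector field is $(j+1)$-local of size $w^{-1}$. By multilinearity, $\sum_k\mathcal M_{ik}(V,\dots,V)-u_i\cdot\nabla_{p'}V$ consists of at most $\ell$ terms indexed by trees of bounded size with $|T|>N$. On the cube it therefore equals a constant plus $O(n\ell w^N)$.

The derivative of the normalizing factor contributes only a multiple of $\mu_{p'}$. Hence
$$\mathcal B_i\mu_{p'}-u_i\cdot\nabla_{p'}\mu_{p'}=c_i(p')\,\mu_{p'}+O_{L^1}(n\ell w^N).$$
The left side has integral zero, so $c_i(p')=O(n\ell w^N)$. Take $N$ large. ∎

### 2.4 The induction over scales

A *test function* is a smooth $f:\mathbb R^n\to\mathbb C$ with $|f|\le1$ and $|\partial_kf|\le n^4$ for all $k$. We write $D_\Phi$ and $D_x$ for directional derivatives.

**Proposition 5.** *Fix $0\le j\le L$, $A>0$ and a power $\ell_0$ of $\log n$. There exist:*

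- *a $j$-array $p$ and laws $\Pi_p$ of a random function $\xi$, with*
$$\|\xi\|_\eta\le\ell/m,\qquad\|\xi\|_\infty\le\ell\,r_j^\eta m^{-1-\eta}\quad\text{surely};$$
- *for every field $\varphi$ that is a level-$j$ piece of degree $\le\ell_0$ lying in $J_j$, a vector field $v[\varphi]$ in $p$, depending on $(\Phi,x,\kappa)$, that is $j$-local of size $\Lambda_j\|\varphi\|$ at the knot of $\varphi$.*

*They have the following property. For a test function $f$, set*
$$F(\Phi,x,p)=E\,f\Big(\Big[\Big(\Phi+\sum_{i<j}\beta_i\Big)\big(t_k,\,x(t_k)+\xi(t_k)\big)\Big]_{k\le n}\Big),$$
*where $\xi\sim\Pi_p$ is independent of the $\beta_i$. Then $F$ is continuously differentiable, and*
$$D_\Phi F[\varphi]=D_xF[R(\Phi,x,\varphi)]+v[\varphi]\cdot\nabla_pF+O(n^{-A}\|\varphi\|),\tag{6}$$
*uniformly over test functions, $(j,\ell_0)$-admissible triples and $p$ in the cube.*

For $j=0$, take $\xi=0$ and $v=0$. Then (6) is the chain rule.

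We will use the crude bounds
$$|D_\Phi F[\varphi]|\le n^6\|\varphi\|,\qquad|D_xF[g]|\le n^6\big(1+\|\Phi\mathbf 1_J\|\big)\|g\|_\infty,\tag{7}$$
the second for $g$ supported in $J$. Both follow directly from the definition of a test function.

The next lemma adds a layer of noise at scale $r_j$ to the Hurst function.

**Lemma 6.** *Assume Proposition 5 at level $j\le L$, and fix $A$ and a power $\ell_1$ of $\log n$. One can choose the objects of that proposition, a $j$-array $y$, and a function $Y$ linear in $y$, so that the following holds with*
$$q=(y,p),\qquad G(\Phi,x,q)=F(\Phi,x+Y,p).$$
*On the cube, $\|Y\|_\eta\le\ell/m$ and $\|Y\|_\infty\le\ell r_j^\eta/m$.*

*Let the field $\varphi$ be a level-$j$ piece of degree $\le\ell_1$ lying in $J_j$. There are $j$-local vector fields $V[\varphi]$ of size $\Lambda_j\|\varphi\|$ and $S[\varphi]$ of size $mr_j^{-\eta}\|\varphi\|$, the latter moving only $y$. With $W=V+S$, they satisfy*
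$$D_\Phi G[\varphi]=W[\varphi]\cdot\nabla_qG+O(n^{-A}\|\varphi\|),\tag{8}$$
$$S[\varphi]\cdot\nabla_qY=R(\Phi,x,\varphi)+O(n^{-A-7}\|\varphi\|),\tag{9}$$
$$W[\varphi]\cdot\nabla_qY=R(\Phi,x+Y,\varphi)+O(n^{-A-7}\|\varphi\|),\tag{10}$$
*uniformly over test functions, $(j,\ell_1)$-admissible triples and $q$ in the cube.*

*Proof.* Write $r=r_j$ and assume $\|\varphi\|=1$. By (3), for a large fixed $Q$ the function
$$\tilde R(\Phi,x,\varphi)=\kappa\,\varphi(t,x(t))\sum_{k<Q}\big(1-\kappa\,\partial_u\Phi(t,x(t))\big)^k$$
differs from $R$ by $O(n^{-A-7})$. The choice of $Q$ does not depend on the power of $\log n$ in the admissibility condition. Expand
$$\tilde R(\Phi,x+Y,\varphi)=\sum_{s\ge0}g_sY^s,\qquad g_0=\tilde R(\Phi,x,\varphi).$$
There are boundedly many $g_s$. They are pieces at the knot of $\varphi$, of degree at most some $D\le\ell$ that does not depend on $Y$. Their coordinates are polynomials of bounded degree, with coefficients at most $\ell$, in $\kappa$ and the nearby coordinates of $\Phi$ and $x$.

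For a large fixed $N$, define
$$Y=r^\eta\sum_{k=1}^Nm^{-k}Y_k,\qquad Y_k=\sum_\nu y_{k,\nu}e_{k,\nu},$$
where $e_{k,\nu}$ runs over the bases of the level-$j$ pieces of degree $\le kD$ lying in $J$. Markov's inequality for polynomials gives $\|Y^{(d)}\|_\infty\le\ell r^{\eta-d}/m$ for $d=0,1,2$. Since $\eta<2$, the stated bounds on $Y$ follow.

If $k\le N$, any piece of degree $\le kD$ lying in $J$ can be written as $c\cdot\nabla_yY$, where $c$ is $m^kr^{-\eta}$ times its coordinate vector. Applying this to $g_0$ with $k=1$ defines $S[\varphi]$ and proves (9).

For $s\ge1$, the product $g_sY^s$ is a sum of terms
$$r^{s\eta}m^{-(k-1)}g_sY_{k_1}\cdots Y_{k_s},\qquad k=1+k_1+\dots+k_s .$$
Each term is a piece of degree $\le kD$. If $k\le N$, it is produced by a $j$-local vector field in $y$ of size $mr^{(s-1)\eta}\le m$. If $k>N$, it is $O(\ell m^{-N})=O(n^{-A-7})$, and we discard it. Let $V'$ be the sum of these vector fields.

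Now apply Proposition 5 with $\ell_0\ge\ell_1$ so large that $(\Phi,x+Y,\kappa)$ is $(j,\ell_0)$-admissible throughout the cube. Let $V[\varphi]$ be $V'$ plus $v[\varphi]$ evaluated at $(\Phi,x+Y,\kappa)$. It has size $\Lambda_j$ by (2). Equation (10) holds by construction, and (8) follows from (6), (7) and (10). ∎

*Proof of Proposition 5: the step from $j$ to $j+1$.* Fix $A$ and $\ell_0$ for level $j+1$. Write $r=r_j$, $\beta=\beta_j$ and $A'=A+3$.

Choose $\ell_1$ exceeding both $\ell_0$ and the degree of $\beta$ by at least 3. Take it so large that $(\Phi+\beta,x,\kappa)$ is $(j,\ell_1)$-admissible whenever $(\Phi,x,\kappa)$ is $(j+1,\ell_0)$-admissible and $\max_\lambda|Z_\lambda|\le\log n$. Apply Lemma 6 with $A'$ and $\ell_1$. Below, $G$ is always evaluated at $(\Phi+\beta,x,q)$.

Let $z$ collect $\kappa$ and the level-$(j+1)$ coordinates of $\Phi$ and $x$. Let $b=(b_s)$ be the level-$j$ coordinates of $\beta$. Every level-$j$ coordinate of $\Phi+\beta$ or of $x$ is a linear form in at most $\ell$ of these variables, with coefficients at most $\ell$.

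Consider differential operators $\mathcal O$ in $q$ with coefficients polynomial in $(z,b,q)$, of bounded degree and order. Put
$$\delta=m^6r^{2h-\eta}\le1,\qquad|\mathcal O|=\sum_{\text{monomials}}|\text{coefficient}|\;\delta^{\deg_b}.$$
This norm is submultiplicative up to a constant depending on the degrees. For a regular density $\mu$, set
$$\langle\mathcal O\rangle=E_\beta\int G\cdot\mathcal O\mu\,dq .$$
The entries of $z$ are at most $\ell$. Each $b_s$ is centred Gaussian with standard deviation at most $\ell(mr)^h\le\ell\delta$, because $\eta>h$. Hence
$$|\langle\mathcal O\rangle|\le\ell\,|\mathcal O|.\tag{11}$$

For a vector field $U$, write $U^*g=-\operatorname{div}_q(Ug)$. This operator is conservative. For a piece $\varphi$ as in Lemma 6, equation (8) and integration by parts in $q$ give
$$E_\beta\int D_\Phi G[\varphi]\;\mathcal O\mu\,dq=\langle W[\varphi]^*\mathcal O\rangle+O\big(\ell n^{-A'}\|\varphi\|\,|\mathcal O|\big).\tag{12}$$
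Here the event $\max_\lambda|Z_\lambda|>\log n$ has negligible probability. Its contribution to both sides is covered by the error term, by (7), $|G|\le1$ and the Cauchy–Schwarz inequality.

*Step 1: isolate the dependence on $\beta$.* By linearity it suffices to treat level-$(j+1)$ pieces $\varphi=e_\nu(t)u^l$ lying in $J_{j+1}$, where $e_\nu$ is a basis piece. Split $\varphi$ into the $O(m)$ pieces $\varphi_i=\chi_{j,i}\varphi$. Indicating the field at which each vector field is evaluated, put
$$U_i=V[\varphi_i](\Phi+\beta)+S[\varphi_i](\Phi+\beta)-S[\varphi_i](\Phi).$$
The function $G$ depends on $x$ and $y$ only through $x+Y$. So (7), (9) and (12) give
$$E_\beta\int\big(D_\Phi G[\varphi]-D_xG[R(\Phi,x,\varphi)]\big)\,\mu\,dq=\Big\langle\sum_iU_i^*\Big\rangle+O(\ell mn^{-A'}).\tag{13}$$

Write $\sum_iU_i^*=\mathcal L_0+\mathcal O_1$, where $\mathcal L_0$ is the value at $b=0$. At $b=0$ each $U_i$ has size $\Lambda_j$, and each $q_\nu$ occurs in at most $\ell$ of the $U_i$. Thus the coefficient of each $z$-monomial in $\mathcal L_0$ has interaction norm at most $\ell\Lambda_j$.

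Every monomial of $\mathcal O_1$ contains a factor $b_s$. Therefore
$$|\mathcal O_1|\le\ell\,m\cdot\delta\cdot mr^{-\eta}=\ell\,m^8r^{-2\gamma}\le\Lambda_0.\tag{14}$$

*Step 2: eliminate $\beta$.* Let
$$c_s=E[b_s\beta]=\sum_\lambda b_s(\varphi_\lambda)\,\varphi_\lambda .$$
By Lemma 3, this field has norm at most $\ell(mr)^{2h}$ and is supported within $\ell mr$ of the knot of $b_s$. Split it into at most $\ell m$ pieces, and let $W_s$ be the sum of their vector fields $W$. Gaussian integration by parts, followed by (12), gives
$$\langle b_s\mathcal O\rangle=\langle\mathcal D_s\mathcal O+W_s^*\mathcal O\rangle+O\big(n^{-A'}|b_s\mathcal O|\big),\qquad\mathcal D_s=\sum_{s'}E[b_sb_{s'}]\frac{\partial}{\partial b_{s'}}.\tag{15}$$
The two new terms satisfy
$$|W_s^*|\le\ell m\cdot(mr)^{2h}\cdot mr^{-\eta}\le\ell m^{-2}\delta,\qquad|\mathcal D_s\mathcal O|\le\ell(mr)^{2h}\delta^{-1}|\mathcal O|\le\ell m^{-2}\delta\,|\mathcal O| .$$
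Since $|b_s\mathcal O|=\delta|\mathcal O|$, the substitution (15) multiplies the norm by at most $\ell m^{-2}\le1/m$. It also preserves conservativity.

Group $\mathcal O_1$ by monomials in $b$. Each group is conservative, because $\mathcal O_1$ is conservative for every $b$. Apply (15) to each group, set aside the part that is free of $b$, and repeat with the rest. By (11) and (14), after a bounded number of rounds the rest contributes $O(n^{-A'})$.

Each round enlarges the set of knots involved by a distance at most $\ell mr$, which is much smaller than $\sqrt{r_L}$. So all pieces used lie in $J_j$, as (12) requires. The parts set aside have total norm at most $\Lambda_0$.

The interaction norm is at most the sum of the absolute values of all coefficients. We conclude that the left side of (13) equals
$$\Lambda_j\sum_\alpha z^\alpha\langle\mathcal B_{\varphi,\alpha}\rangle+O(\ell n^{2-A'}),\tag{16}$$
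where the $\mathcal B_{\varphi,\alpha}$ are conservative operators in $q$ alone, of bounded degree and order, with interaction norm at most $\ell$. Apart from $\kappa$, all variables in (16) lie within $\ell r_{j+1}$ of the knot of $\varphi$. In particular the sum has at most $\ell$ terms. The operators depend neither on $f$ nor on $\mu$.

*Step 3: choose the density.* Apply Lemma 4, with precision $A'$, to the whole family $(\mathcal B_{\varphi,\alpha})$, and take $\mu=\mu_{p'}$. Define the new law $\Pi'_{p'}$ as follows: draw $(y,p)\sim\mu_{p'}$, draw $\xi\sim\Pi_p$, and return $Y+\xi$. The required bounds on this function follow from those on $Y$ and $\xi$.

The function $F$ at level $j+1$ is then $F'=E_\beta\int G\mu_{p'}\,dq$, and the left side of (13) is $D_\Phi F'[\varphi]-D_xF'[R(\Phi,x,\varphi)]$. By (16) and Lemma 4, equation (6) holds for $F'$ with
$$v'[\varphi]=\Lambda_j\sum_\alpha z^\alpha u_{\varphi,\alpha}(p').$$
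This vector field is $(j+1)$-local of size $\Lambda_jm^{1/L}=\Lambda_{j+1}$. ∎

### 2.5 Conclusion of the proof

To obtain test functions from an arbitrary estimator, we add a little noise to the data.

**Lemma 7.** *Let $\mathbf X=(X(t_k))_{k\le n}$, and let $\mathbf N$ be an independent standard normal vector. The total variation distance between the laws of $\mathbf X$ and $\mathbf X+n^{-4}\mathbf N$ tends to zero, uniformly over all $H$ with values in a fixed compact subset of $(0,1)$.*

*Proof.* Bound $\operatorname{Var}\sum_kc_kX(t_k)$ from below by its spectral integral over $[n^3,2n^3]$, and put $d_k=|c_k|n^{-3H(t_k)}$. Expand the square and drop the nonnegative term $|\sum_kc_ka(H(t_k),\omega)|^2$. The diagonal terms contribute at least $c\sum_kd_k^2$.

Every other term contains a factor $e^{\mathrm is\omega}$ with $|s|\ge1/n$. One integration by parts bounds it by $Cn^{-2}d_kd_l$, so these terms total at most $Cn^{-1}\sum_kd_k^2$. Hence $\operatorname{Cov}\mathbf X\ge c'n^{-6}I$. Now apply (1). ∎

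Apply Lemma 6 at level $L$ with $A=1$ and a sufficiently large $\ell_1$. Draw $q=(y,p)$ from the regular density proportional to $e^{-|q|^2/2}\prod_\nu\vartheta(q_\nu/\log n)$, and then draw $\xi\sim\Pi_p$, all independently of $B$. The prior is the law of
$$H=h+Y+\xi .$$
It satisfies $\|H-h\|_\eta\le\ell/m\to0$ and $\|H-h\|_\infty\le n^{-2\gamma}$.

Let $\hat\theta$ be any estimator. By Lemma 7 it suffices to treat $\tilde\theta=\hat\theta(\mathbf X+n^{-4}\mathbf N)$. Put
$$\Omega=m^{1+\eta/2}r_L^{-\eta},$$
and fix an integer $k\ge1$. Then
$$f(\mathbf x)=E\exp\{\mathrm ik\Omega(\hat\theta(\mathbf x+n^{-4}\mathbf N)-h)\}$$
is a test function. We have $\Omega\|\xi\|_\infty\le\ell m^{-\eta/2}\to0$. Together with Lemma 3, this gives
$$E\,e^{\mathrm ik\Omega(\tilde\theta-H(t_*))}=E\,\Xi+o(1),\qquad\Xi=G(\Phi^\circ+\zeta r_L^h\varphi_*,\,0,\,q)\,e^{-\mathrm ik\Omega Y(t_*)} .$$

Condition on $\Phi^\circ$ in the event of Lemma 3(4), and put $\kappa=1/\Phi_1^\circ(t_*)$. Split $\varphi_*$ into at most $\ell$ pieces, and let $W$ be the sum of their vector fields from Lemma 6. Consider
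$$\mathcal Z=r_L^{-h}\partial_\zeta-W\cdot\nabla_q .$$
For $|\zeta|\le\log n$, the triple $(\Phi^\circ+\zeta r_L^h\varphi_*,0,\kappa)$ is admissible. By (8), (10) and (3),
$$\mathcal ZG=o(1),\qquad\mathcal ZY(t_*)=-d\,(1+o(1)),\qquad d=\kappa\,\varphi_*(t_*,0),\quad|d|\ge1/\ell .$$
Thus $\mathcal Z$ moves $Y(t_*)$ while leaving $G$ almost unchanged, and
$$\mathcal Z\Xi=\mathrm ik\Omega d\,(\Xi+o(1)).$$
The region $|\zeta|>\log n$ contributes negligibly to $E[\mathcal Z\Xi\mid\Phi^\circ]$, by (7) and integration by parts in $q$.

On the other hand, $|\Xi|\le1$. Integrating by parts in $(\zeta,q)$, as in the van Trees inequality, gives
$$|E[\mathcal Z\Xi\mid\Phi^\circ]|\le r_L^{-h}+\ell mr_L^{-\eta}.$$
Comparing the two estimates yields $|E[\Xi\mid\Phi^\circ]|\le\ell m^{-\eta/2}+o(1)$, uniformly on the conditioning event. That event has probability tending to one. Therefore
$$E\,e^{\mathrm ik\Omega(\tilde\theta-H(t_*))}\longrightarrow0\qquad\text{for every }k\ge1.$$
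By Weyl's criterion, $\Omega(\tilde\theta-H(t_*))$ modulo $2\pi$ converges in law to the uniform distribution.

By (2), $\Omega\le m^{14}n^{2\gamma}$, so $\Omega n^{-2\gamma-\varepsilon}\to0$. Hence $P(|\tilde\theta-H(t_*)|\le n^{-2\gamma-\varepsilon})\to0$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1(a)

**The case $\rho<\eta/(2\eta+1)$.** Here $2(\eta-h_+)<\eta$, so $\eta<2h_+$. Put $\eta'=\max(\eta,h_+)$. Choose $h\in(h_-,h_+)$ so close to $h_+$ that
$$h<\eta'<2h,\qquad2(\eta'-h)\le\rho+\varepsilon/2 .$$
Apply Theorem 2 with $\eta'$ and $\varepsilon/2$. Since $\|\cdot\|_\eta\le C\|\cdot\|_{\eta'}$, its priors are supported in $\mathcal H$ for large $n$. The infimum over $\mathcal H$ is at most the prior average, which proves the claim.

**The case $\rho=\eta/(2\eta+1)$.** Here $\eta>h_+$. Fix $h\in(h_-,h_+)$ and a smooth $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Choose $b\asymp n^{-1/(2\eta+1)}$ with $nb$ a power of two. For $\theta=O(n^{-\rho-\varepsilon})$, the function
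$$H_\theta(t)=h+\theta\,\chi((t-t_*)/b)$$
belongs to $\mathcal H$ for large $n$.

It suffices to show that $d_{TV}(P_{H_\theta},P_{H_0})\to0$. Indeed, take $\theta=3kn^{-\rho-\varepsilon}$ for $1\le k\le N$. The corresponding success events are disjoint, so one of the success probabilities is at most $1/N+o(1)$, and $N$ is arbitrary.

Let $\Sigma$ be the covariance of $B(\cdot,h)$ on the grid, and write $\|g\|_\Sigma^2=g^\top\Sigma^{-1}g$. Put
$$\Delta(t)=B(t,H_\theta(t))-B(t,h),\qquad e_n^2=E\|\Delta\|_\Sigma^2.$$
The Hilbert–Schmidt norm in (1) is at most $2e_n+e_n^2$, so it remains to show that $e_n\to0$.

Let $g$ be continuous, piecewise linear and supported in $(0,1)$. Then $g(t)=(2\pi)^{-1}\int(e^{\mathrm it\omega}-1)\hat g(\omega)\,d\omega$, and the Cauchy–Schwarz inequality gives
$$\|g\|_\Sigma^2\le C\int|\hat g(\omega)|^2|\omega|^{2h+1}d\omega .$$
Suppose $g$ is a combination, with coefficients $c_i$, of hat functions on a lattice of spacing $s$. The Fourier transform of a hat decays like $\omega^{-2}$, and $h<1$. Periodization therefore bounds the integral by $Cs^{-2h}\sum_ic_i^2$.

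Expand the linear interpolant of $\Delta$ in the Faber–Schauder basis of an interval of length $4b$ that has grid endpoints and contains its support. At each dyadic scale $s\in[1/n,2b]$ there are $O(b/s)$ coefficients. Each is, up to a factor $-1/2$, a second difference of $\Delta$ with step $s$.

The spectral kernel of $\Delta(t)$ is $(e^{\mathrm it\omega}-1)\tilde a(t,\omega)$, where, for $k\le2$,
$$|\partial_t^k\tilde a|\le C|\theta|b^{-k}(1+|\log|\omega||)^2\,|\omega|^{-h-1/2}\max(|\omega|,|\omega|^{-1})^{C|\theta|}.$$
By the product rule for differences, each coefficient has $L^2$ norm at most $\ell|\theta|(s^h+s^2b^{-2})$. Summing over scales,
$$e_n\le\ell|\theta|\sum_s(b/s)^{1/2}\big(1+s^{2-h}b^{-2}\big)\le\ell|\theta|\big((nb)^{1/2}+b^{-h}\big)\le\ell n^{-\varepsilon}.\qquad∎$$

## 4. Proof of Theorem 1(b)

We use a local polynomial quadratic variation estimator, as in [MW], with Lepski's bandwidth rule [L].

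**The estimator.** For $d=1,2$ and $k\le n-4$, let
$$Z_{k,d}=X(t_k)-2X(t_{k+d})+X(t_{k+2d}).$$
For dyadic $b\in[C/n,1]$, take local polynomial weights $w_k(t)$ [T, Section 1.6]. They vanish for $|t_k-t|>b$, satisfy $|w_k|\le C/(nb)$, and reproduce polynomials up to a fixed degree that is at least $\eta$. Put
$$\hat g_d(t)=\sum_kw_k(t)Z_{k,d}^2,\qquad\hat H_b(t)=\tfrac12\log_2\big(\hat g_2(t)/\hat g_1(t)\big).$$
Clip $\hat H_b$ to $[0,1]$, and set it to zero if it is undefined.

Let $\lambda_n=e^{\sqrt{\log n}}$. At a grid point $t$, let $\hat b$ be the largest $b$ such that
$$|\hat H_b(t)-\hat H_{b'}(t)|\le2\lambda_n(nb')^{-1/2}\quad\text{for all bandwidths }b'\le b.$$
Set $\hat H(t)=\hat H_{\hat b}(t)$. Off the grid, use the nearest grid point.

If $\rho=0$ there is nothing to prove. So assume $\eta>h_+$, and write $\eta_1=\min(\eta,1)$ and $H_k=H(t_k)$.

**Covariance bounds.** Fix $d$ and write $Z_{k,d}=M_k+R_k$, where $M_k$ is the same second difference with $\sigma$ and $H$ frozen at $t_k$. Then $EM_k^2=g_d(t_k)$, where
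$$g_d(t)=\sigma(t)^2c(H(t))(d/n)^{2H(t)}$$
and $c$ is smooth and positive. In particular $g_2/g_1=2^{2H}$. We claim that
$$|EM_kM_l|\le\frac{Cn^{-H_k-H_l}}{(1+|k-l|)^2},\qquad\|R_k\|_{L^2}\le Cn^{-\min(\eta,2)}+\ell n^{-H_k-\eta_1},\qquad|EM_kR_k|\le\ell n^{-2H_k-\eta_1}.\tag{17}$$

For the first bound, rescale the frequency by $n$ and integrate by parts twice. This is allowed because $|e^{\mathrm id\omega}-1|^4a(H_k,\omega)\overline{a(H_l,\omega)}$ has two integrable derivatives.

For the other two, let $(c_0,c_1,c_2)=(1,-2,1)$, and put
$$E_j=e^{\mathrm it_{k+jd}\omega}-1,\qquad A_j=\sigma(t_{k+jd})\,a(H_{k+jd},\omega).$$
The kernel of $R_k$ is
$$\sum_jc_jE_j(A_j-A_0)=E_0\sum_jc_jA_j+\sum_jc_j(E_j-E_0)(A_j-A_0).$$
The two terms on the right give the two terms in the bound for $\|R_k\|_{L^2}$. The left side is at most
$$Cn^{-\eta_1}(1+|\log|\omega||)\,|\omega|^{-H_k-1/2}\max(|\omega|,|\omega|^{-1})^{Cn^{-\eta_1}}.$$
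The kernel of $M_k$ is at most $C\min(1,\omega^2/n^2)|\omega|^{-H_k-1/2}$. Integrating the product gives the last bound in (17).

**Error at a fixed bandwidth.** Let $b_*$ be the largest dyadic number with $nb_*\le n^{2\rho}$. Then $b_*^\eta\le n^{-\rho}$. For $b\le b_*$, the quantities $n^{-2H_k}$ in the window around $t$ are comparable to $g_d(t)$. After division by $g_d(t)$, we obtain the following from (17).

- The sum $\sum_kw_kM_k^2$ has mean $1+O(\ell b^\eta)$ and variance $O(1/(nb))$.
- The sum $\sum_kw_kR_k^2$ has $L^2$ norm at most $\ell n^{-\rho}$.
- The sum $\sum_kw_kM_kR_k$ has mean $O(\ell n^{-\eta_1})$ and variance $O(1/(nb))$.

The last variance bound uses the Gaussian inequality
$$\operatorname{Var}\sum_kw_kM_kR_k\le2\sum_{k,l}w_kw_l\,E[M_kM_l]\,E[R_kR_l].$$
Since $n^{-\eta_1}\le n^{-\rho}\le(nb)^{-1/2}$, we conclude that
$$\|\hat g_d(t)/g_d(t)-1\|_{L^2}\le\ell(nb)^{-1/2}.$$

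**Conclusion.** A quadratic polynomial in Gaussian variables has exponential tails on the scale of its $L^2$ norm. By a union bound, outside an event of uniformly negligible probability,
$$|\hat H_b(t)-H(t)|\le\lambda_n(nb)^{-1/2}$$
for all grid points $t$ and all bandwidths $b\le b_*$. The inequality is automatic when its right side is at least one.

On this event $\hat b\ge b_*$ at every grid point, so
$$|\hat H(t)-H(t)|\le3\lambda_n(nb_*)^{-1/2}\le C\lambda_nn^{-\rho}.$$
Passing from the grid to $[0,1]$ adds $O(n^{-\eta_1})$. Since $\lambda_n=n^{o(1)}$, the theorem follows. ∎

## References

[AT] A. Ayache and M. S. Taqqu, Multifractional processes with random exponent, *Publ. Mat.* 49 (2005).

[BCI] A. Benassi, S. Cohen and J. Istas, Identifying the multifractional function of a Gaussian process, *Statist. Probab. Lett.* 39 (1998).

[BJR] A. Benassi, S. Jaffard and D. Roux, Elliptic Gaussian random processes, *Rev. Mat. Iberoamericana* 13 (1997).

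[BS] J.-M. Bardet and D. Surgailis, Nonparametric estimation of the local Hurst function of multifractional Gaussian processes, *Stochastic Process. Appl.* 123 (2013); arXiv:1010.2895.

[C] J.-F. Coeurjolly, Identification of multifractional Brownian motion, *Bernoulli* 11 (2005).

[DH] J. Dziubański and E. Hernández, Band-limited wavelets with subexponential decay, *Canad. Math. Bull.* 41 (1998).

[L] O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, *Theory Probab. Appl.* 35 (1990).

[MW] F. Mies and B. Wilkens, Rough Hurst function estimation, arXiv:2511.10103 (2025).

[PL] R.-F. Peltier and J. Lévy Véhel, Multifractional Brownian motion: definition and preliminary results, INRIA Research Report 2645 (1995).

[SH] J. Shen and T. Hsing, Hurst function estimation, *Ann. Statist.* 48 (2020), 838–862.

[ST] S. Stoev and M. S. Taqqu, How rich is the class of multifractional Brownian motions?, *Stochastic Process. Appl.* 116 (2006).

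[T] A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.

[WBCL] L. Wang, L. D. Brown, T. T. Cai and M. Levine, Effect of mean on variance function estimation in nonparametric regression, *Ann. Statist.* 36 (2008).
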